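\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\quarter}{\tfrac{1}{4}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A short proof of the $BC$-type source identity]{A short proof of the source identity for the deformed Koornwinder--van Diejen models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atai's source identity gives an explicit eigenfunction of a $BC$-type difference operator with four kinds of particles and with rational, trigonometric, hyperbolic or elliptic coefficients. We prove it in two short steps. One formula for all the pair factors removes the square roots from the operator, and the coefficients that remain are the residues of one function of one variable. We also prove that the elliptic balancing condition is necessary when there is at least one particle, and show that it is not necessary when there are none.
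\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

\emph{Kernel functions} intertwine operators acting in two different sets of variables, and they are among the main means of producing eigenfunctions for models of Calogero--Moser--Sutherland type. For the difference operators of Koornwinder \cite{Koo92} and van Diejen \cite{vDi94} they were found by Mimachi \cite{Mim01}, Ruijsenaars \cite{Rui09}, and Komori, Noumi and Shiraishi \cite{KNS09}. A \emph{source identity} is a single eigenvalue equation, for particles of several ``masses'', from which such results follow by specialization. The idea goes back to Sen \cite{Sen96} and was carried over to the Ruijsenaars models in \cite{AHL14}. The $BC$-type version, which also covers the deformed van Diejen operators, is the main theorem of Atai's paper \cite{Ata19}.

The proof in \cite{Ata19} first establishes a many-variable identity by Liouville's theorem, which requires checking that all its poles cancel. It then matches the eigenvalue equation with that identity by solving difference equations for each of four types of pair, in both orders and for both directions of shift, and for the one-particle factor. The proof given here needs neither the cancellation of poles nor these separate systems of equations. It consists of a four-line table (Lemma~\ref{lem_pair}), a single shift computation, and the residue theorem.

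Two of its ideas are borrowed. Komori, Noumi and Shiraishi \cite[Section~3]{KNS09} obtained their kernel identities, which involve two kinds of particles, from the partial fraction expansion of an auxiliary function; our function \eqref{eq_F} is a version of this device for four kinds. Writing a weight in terms of a product $C(x)C(-x)$ is the familiar Harish-Chandra factorization, used for the van Diejen model in \cite{Rui09}. The shifts $u_J$ below are, up to sign, the constants $a_J$ of \cite{Ata19}. What we add is the observation that one factorization covers all pairs of masses at once.

We now set up the notation. For $r,a>0$, let
\[
s(x)=\begin{cases}
x &\text{(rational case I)}\\
(1/r)\sin(rx) &\text{(trigonometric case II)}\\
(a/\pi)\sinh(\pi x/a) &\text{(hyperbolic case III)}\\
(1/r)\,\e^{ra/4}\,\vartheta_1(rx\,|\,\imag ra/\pi) &\text{(elliptic case IV),}
\end{cases}
\]
and let $\rho=0,1,1,3$ in these four cases. Put $\omega_0=0$, $\omega_1=\pi/r$ in (II) and (IV), $\omega_1=\imag a$ in (III), and $\omega_2=\imag a$, $\omega_3=-\omega_1-\omega_2$ in (IV). The function $s$ is odd, and it has simple zeros on the group $\Omega$ generated by $\omega_0,\dots,\omega_\rho$. We use two more of its standard properties \cite{WW}, \cite[Section~2.3]{KNS09}:
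\begin{gather}
s(2x)=2\prod_{\nu=0}^{\rho}s(x-\half\omega_\nu)\Big/\prod_{\nu=1}^{\rho}s(-\half\omega_\nu),\label{eq_dup}\\
s(x+\omega_1)=-s(x),\qquad s(x+\imag a)=-\e^{-2\imag r(x+\imag a/2)}s(x)\qquad\text{(IV)}.\label{eq_quasi}
\end{gather}

The parameters are $\beta>0$ and real couplings $\lambda,g_0,\dots,g_{2\rho+1}$, and we assume that $\imag\beta$, $\imag\lambda\beta$ and $\imag(\lambda-1)\beta$ are not in $\Omega$.\footnote{The first two conditions are contained in the standing assumption of \cite{Ata19}. By \eqref{eq_dup}, the third says exactly that the denominators \eqref{eq_D} are nonzero, so it is needed for the operator to be defined.} To a mass $m\in\Lambda=\{1,-1,1/\lambda,-1/\lambda\}$ we attach the numbers
\[
h=\imag\beta/m,\qquad k=\imag\lambda\beta m,\qquad u=\quarter(h+k).
\]
Those attached to $m_J$ or $m'$ carry the same subscript or prime. Given variables $\bs X=(X_1,\dots,X_\cN)$ and masses $\bs m\in\Lambda^\cN$, set
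\begin{gather*}
\gamma=\quarter\imag\beta(\lambda-1),\qquad
b_\mu=\imag\beta\bigl(g_\mu-\quarter(\lambda+1)\bigr),\qquad
\kappa=\quarter\prod_{\nu=1}^{\rho}s(\half\omega_\nu)^2,\\
B=2\lambda\sum_{J=1}^{\cN}m_J+\sum_{\mu=0}^{2\rho+1}g_\mu-\half(\rho+1)(\lambda+1),\qquad
\abs{\bs\omega}=\sum_{\nu=0}^{\rho}\omega_\nu,\\
Y_K(z)=\prod_{\delta=\pm}\frac{s(z+\delta X_K+u_K-k_K)}{s(z+\delta X_K+u_K)},\qquad
z_{\nu\sigma}=\half\omega_\nu+\sigma\gamma\quad(\sigma=\pm).
\end{gather*}

Let $T_J$ be the shift $X_J\to X_J-h_J$, and write $T_J^{\pm}=T_J^{\pm1}$. Atai's operator is
\begin{equation}\label{eq_H}
\cH=\sum_{\ve=\pm}\sum_{J=1}^{\cN}s(k_J)\,(\cV_J^{\ve})^{1/2}\,T_J^{\ve}\,(\cV_J^{-\ve})^{1/2}+\cV^0,
\end{equation}
where, with $(\xi_0,\xi_1,\xi_2,\xi_3)=(0,0,-1,1)$,
\begin{align}
\cV_J^{\ve}&=\frac{\prod_{\mu=0}^{2\rho+1}s(\ve X_J-u_J-b_\mu)}{s(2\ve X_J)\,s(2\ve X_J-h_J)}\prod_{K\neq J}Y_K(\ve X_J-u_J),\label{eq_V}\\
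\cV^0&=-\kappa\sum_{\nu=0}^{\rho}\sum_{\sigma=\pm}\e^{-r\xi_\nu\beta B}\,
\frac{\prod_{\mu=0}^{2\rho+1}s(z_{\nu\sigma}-b_\mu)}{D_{\nu\sigma}}\prod_{K=1}^{\cN}Y_K(z_{\nu\sigma}),\label{eq_V0}\\
D_{\nu\sigma}&=\prod_{\substack{\mu=0\\ \mu\neq\nu}}^{\rho}s\bigl(\half(\omega_\nu-\omega_\mu)\bigr)\prod_{\mu=0}^{\rho}s\bigl(\half(\omega_\nu-\omega_\mu)+2\sigma\gamma\bigr).\label{eq_D}
\end{align}
These are the formulas of \cite{Ata19} in abbreviated form. To recover the original ones, use the oddness of $s$ and substitute
\begin{gather*}
u-u'=\frac{\imag\beta(m-m')(\lambda mm'-1)}{4mm'},\qquad
u\pm\gamma=\quarter\imag\beta\bigl[\lambda(m\pm1)+1/m\mp1\bigr],\\
u+b_\mu=\imag\beta\, d(g_\mu,m),
\end{gather*}
where $d(g,m)=g$ for $m=1,1/\lambda$ and $d(g,m)=g-\half(\lambda+1)$ for $m=-1,-1/\lambda$.

The eigenfunction is built from a Gamma function for $s$. By this we mean any family of nonzero meromorphic functions $G(\,\cdot\,;\alpha)$ with
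\begin{equation}\label{eq_G}
G(x+\half\imag\alpha;\alpha)=c\,s(x)\,G(x-\half\imag\alpha;\alpha),\qquad G(x;-\alpha)=G(-x;\alpha),
\end{equation}
where the constant $c\neq0$ may depend on $\alpha$. Examples for all four cases are given in \cite{Rui97} and \cite[Section~2]{Ata19}. Define
\[
\Phi=\prod_{J=1}^{\cN}\psi(X_J;m_J)\prod_{J<K}\ \prod_{\ve,\ve'=\pm}\phi(\ve X_J+\ve'X_K;m_J,m_K),
\]
where\footnote{For $\lambda=-1$ the cases in \eqref{eq_phi} overlap. Any applicable line may then be used, the same one for $(m,m')$ and $(m',m)$.}
\begin{align}
\psi(x;m)^2&=\prod_{\ve=\pm}\frac{G(2\ve x+\half h;\beta/m)}{\prod_{\mu=0}^{2\rho+1}G(\ve x+\half h-u-b_\mu;\beta/m)},\label{eq_psi}\\
\phi(x;m,m')^2&=\begin{cases}
G(x+\half h;\beta/m)\big/G(x+\half h-k;\beta/m) &\text{if } m'=m\\
s(x) &\text{if } m'=1/\lambda m\\
1\big/s(x+\half h-\half k) &\text{if } m'=-1/\lambda m\\
G(x-\half k;\beta/m)^2 &\text{if } m'=-m.
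\end{cases}\label{eq_phi}
\end{align}

The square roots require a convention, since reversing the sign of $(\cV_J^-)^{1/2}$ reverses the sign of two terms of $\cH$. We choose the roots $\Phi$ and $(\cV_J^+)^{1/2}$ freely and fix $(\cV_J^-)^{1/2}$ by
\begin{equation}\label{eq_branch}
T_J\bigl(\Phi\,(\cV_J^-)^{1/2}\bigr)=\Phi\,(\cV_J^+)^{1/2}.
\end{equation}
Lemma~\ref{lem_conj} below shows that this does define a square root of $\cV_J^-$. It is the convention implicit in \cite{Ata19}, being equivalent to the formula \eqref{eq_conj} stated there. All identities are asserted wherever their terms are defined.

\begin{theorem}[Atai's source identity]\label{thm_main}
Let $\cN\geq0$ and $\bs m\in\Lambda^\cN$. The equation
\begin{equation}\label{eq_source}
\cH\,\Phi=\kappa\,s\bigl(\imag\beta B-\abs{\bs\omega}\bigr)\,\Phi
\end{equation}
holds in cases \emph{(I)}--\emph{(III)}, and it holds in case \emph{(IV)} under the balancing condition $B=0$. Conversely, in case \emph{(IV)} with $\cN\geq1$, equation \eqref{eq_source} implies $B=0$.
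\end{theorem}
\noindent(See Section~\ref{sec_thm} for the proof.)

This is \cite[Theorem~1.1]{Ata19}. The wording there also includes the converse for $\cN=0$, but in that degenerate case the converse is false, as we show in Section~\ref{sec_zero}. The operator part of the argument is the following lemma, which contains the first half of \cite[Lemma~1.1]{Ata19}.

\begin{lemma}\label{lem_conj}
In all four cases, and for every value of $B$, we have the identity of meromorphic functions
\begin{equation}\label{eq_balance}
T_J(\Phi^2\,\cV_J^-)=\Phi^2\,\cV_J^+\qquad(J=1,\dots,\cN).
\end{equation}
With the roots chosen as in \eqref{eq_branch},
\begin{equation}\label{eq_conj}
\Phi^{-1}\circ\cH\circ\Phi=\sum_{\ve=\pm}\sum_{J=1}^{\cN}s(k_J)\,\cV_J^{\ve}\,T_J^{\ve}+\cV^0.
\end{equation}
\end{lemma}
\noindent(See Section~\ref{sec_lem} for the proof, which does not use the theorem.)

Section~\ref{sec_gamma} contains the common formula for the pair factors, and Section~\ref{sec_proof} the two proofs. Special cases are discussed in Section~\ref{sec_special}, and Section~\ref{sec_final} collects a few remarks.

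\section{On the Gamma functions}\label{sec_gamma}

For $m\in\Lambda$ put $G_m(x)=G(x+\half h;\beta/m)$, so that \eqref{eq_G} gives
\begin{equation}\label{eq_Gm}
G_m(x)=c\,s(x)\,G_m(x-h).
\end{equation}
The next lemma replaces the four lines of \eqref{eq_phi} by the single function
\[
R(x;m,m')=\frac{G_m(x-u+u')}{G_m(x-u+u'-k')}.
\]

\begin{lemma}\label{lem_pair}
The product $w(x;m,m')=\phi(x;m,m')^2\,\phi(-x;m,m')^2$ is symmetric in $m$ and $m'$. It equals $R(x;m,m')\,R(-x;m,m')$ times an $h$-periodic function of $x$.
\end{lemma}

\begin{proof}
Write $G(x)=G(x;\beta/m)$, and suppress $m,m'$ in $R$ and $\phi$. From \eqref{eq_Gm} we read off
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
m' & (h',k',u') & R(x)\\ \hline
m & (h,k,u) & G_m(x)/G_m(x-k)=\phi(x)^2\\
1/\lambda m & (k,h,u) & G_m(x)/G_m(x-h)=c\,\phi(x)^2\\
-1/\lambda m & (-k,-h,-u) & G_m(x-2u)/G_m(x-2u+h)=c^{-1}\phi(x)^2\\
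-m & (-h,-k,-u) & G(x-\half k)/G(x+\half k).
\end{array}
\]
In the first three rows the periodic function is a constant. In the last row it is $P(x-\half k)P(x+\half k)$, where $P(y)=G(y)G(-y)$. This product has period $h$, because $P(y+\half h)/P(y-\half h)=s(y)/s(-y)=-1$.

Interchanging $m$ and $m'$ does not change $\phi^2$ in the first three rows; in the third, note that $h'-k'=h-k$. In the last row it replaces $x$ by $-x$, since $G(x+\half k;-\beta/m)=G(-x-\half k;\beta/m)$. So $w$ is unchanged.
\end{proof}

\section{Proof of main results}\label{sec_proof}

We begin with the residue theorem in the form that we need. The statement is classical (compare \cite[Lemma~3.1]{KNS09}), and we include its proof.

\begin{lemma}\label{lem_res}
Let $p_1,\dots,p_n\in\C$ be distinct modulo $\Omega$, let $q_1,\dots,q_n\in\C$, and put
\[
f(z)=\prod_{j=1}^{n}\frac{s(z-q_j)}{s(z-p_j)},\qquad \Delta=\sum_{j=1}^{n}(q_j-p_j).
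\]
In cases \emph{(I)}--\emph{(III)}, and in case \emph{(IV)} when $\Delta=0$,
\[
-s'(0)\sum_{j=1}^{n}\Res_{z=p_j}f(z)=s(\Delta).
\]
\end{lemma}

\begin{proof}
In case (I), $f(z)=1-\Delta/z+O(z^{-2})$ at infinity, so the residues add up to $-\Delta$.

In cases (II) and (III), $s(x)=(\omega_1/\pi)\sin(\pi x/\omega_1)$. Hence $f$ is a rational function of $\zeta=\e^{2\pi\imag z/\omega_1}$, with values $\e^{\pi\imag\Delta/\omega_1}$ at $\zeta=0$ and $\e^{-\pi\imag\Delta/\omega_1}$ at $\zeta=\infty$. The residues of $f\,dz=(\omega_1/2\pi\imag)f\,d\zeta/\zeta$ at these two points add up to $s(\Delta)$, and the sum of all its residues on the sphere is zero.

In case (IV), \eqref{eq_quasi} gives
\begin{equation}\label{eq_mult}
f(z+\omega_1)=f(z),\qquad f(z+\imag a)=\e^{2\imag r\Delta}f(z).
\end{equation}
For $\Delta=0$ the function $f$ is elliptic, and its residues add up to $0=s(\Delta)$.
\end{proof}

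\subsection{Proof of Theorem~\ref{thm_main}}\label{sec_thm}
Applying \eqref{eq_conj} to the constant function $1$, we see that \eqref{eq_source} is equivalent to the identity of meromorphic functions
\begin{equation}\label{eq_scalar}
\sum_{\ve=\pm}\sum_{J=1}^{\cN}s(k_J)\,\cV_J^{\ve}+\cV^0=\kappa\,s\bigl(\imag\beta B-\abs{\bs\omega}\bigr).
\end{equation}
We may take $\bs X$ generic. Consider
\begin{equation}\label{eq_F}
F(z)=\frac{\prod_{\mu=0}^{2\rho+1}s(z-b_\mu)}{s(2z-2\gamma)\,s(2z+2\gamma)}\prod_{K=1}^{\cN}Y_K(z)
=\kappa\,\frac{\prod_{\mu=0}^{2\rho+1}s(z-b_\mu)}{\prod_{\nu,\sigma}s(z-z_{\nu\sigma})}\prod_{K=1}^{\cN}Y_K(z),
\end{equation}
where the second equality is \eqref{eq_dup}. Thus $F/\kappa$ is a function of the kind in Lemma~\ref{lem_res}. Its points $p_j$ are the $\ve X_J-u_J$ and the $z_{\nu\sigma}$, which are distinct modulo $\Omega$, and
\[
\Delta=\sum_{\mu=0}^{2\rho+1} b_\mu-\abs{\bs\omega}+2\sum_{K=1}^{\cN}k_K=\imag\beta B-\abs{\bs\omega}.
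\]

At $z=\ve X_J-u_J$ we use the first form of $F$. The factor $Y_J$ contributes $-s(k_J)\,s(2\ve X_J-k_J)/s(2\ve X_J)$ to $s'(0)\Res F$. Each of the four masses satisfies $h_J-k_J=\pm4\gamma$, so at this point
\[
s(2z-2\gamma)\,s(2z+2\gamma)=s(2\ve X_J-h_J)\,s(2\ve X_J-k_J).
\]
The factor $s(2\ve X_J-k_J)$ cancels, and comparison with \eqref{eq_V} gives
\begin{equation}\label{eq_resJ}
-s'(0)\Res_{z=\ve X_J-u_J}F(z)=s(k_J)\,\cV_J^{\ve}.
\end{equation}

At $z=z_{\nu\sigma}$ we use the second form. The nonvanishing factors of the displayed denominator multiply to $D_{\nu\sigma}$. So $-s'(0)\Res F$ is the $(\nu,\sigma)$ term of $\cV^0$ in \eqref{eq_V0}, without the factor $\e^{-r\xi_\nu\beta B}$. That factor is $1$ in cases (I)--(III), where $\xi_\nu=0$. It is also $1$ in case (IV) when $B=0$, and then $\Delta=0$ because $\abs{\bs\omega}=0$. Lemma~\ref{lem_res} now gives \eqref{eq_scalar}.

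For the converse, take case (IV) with $\cN\geq1$, and shift $X_1$ by $\imag an$ with $n\in\Z$. By \eqref{eq_quasi} this does not change $Y_1$, and hence does not change $F$, $\cV^0$, or $\cV_J^\ve$ for $J\geq2$. By \eqref{eq_resJ} and \eqref{eq_mult}, it multiplies $s(k_1)\cV_1^{\pm}$ by $E^{\pm n}$, where $E=\e^{-2r\beta B}>0$. We have $s(k_1)\cV_1^{\pm}\neq0$, since $k_1\in\{\pm\imag\beta,\pm\imag\lambda\beta\}$ and $\bs X$ is generic. The left side of \eqref{eq_scalar} is therefore unbounded in $n$ unless $E=1$. So \eqref{eq_scalar} forces $B=0$. \qed

\subsection{Proof of Lemma~\ref{lem_conj}}\label{sec_lem}
Fix $J$, write $x=X_J$ and $m=m_J$, and give the other variables generic values. Put
\[
C(x)=\frac{G_m(2x)}{\prod_{\mu=0}^{2\rho+1}G_m(x-u-b_\mu)}\prod_{K\neq J}\prod_{\delta=\pm}R(x+\delta X_K;m,m_K).
\]
By the symmetry in Lemma~\ref{lem_pair}, each $K\neq J$ contributes $\prod_{\delta=\pm}w(x+\delta X_K;m,m_K)$ to $\Phi^2$, whether $K<J$ or $K>J$. The rest of that lemma and \eqref{eq_psi} then give
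\[
\Phi^2=Q(x)\,C(x)\,C(-x),\qquad Q(x-h)=Q(x).
\]
Applying \eqref{eq_Gm} twice to $G_m(2x)$ and once to every other Gamma function in $C$, and comparing with \eqref{eq_V}, we get
\[
C(\ve x-h)=c^{2\rho}\,\cV_J^{\ve}\,C(\ve x)\qquad(\ve=\pm).
\]
Hence
\[
c^{2\rho}\,\Phi^2\cV_J^+=Q(x)\,C(x-h)\,C(-x),\qquad
c^{2\rho}\,\Phi^2\cV_J^-=Q(x)\,C(x)\,C(-x-h).
\]
The shift $x\to x-h$ turns the second expression into the first, which proves \eqref{eq_balance}.

Finally, \eqref{eq_branch} and its image under $T_J^{-1}$ say that $T_J^{\ve}\bigl(\Phi\,(\cV_J^{-\ve})^{1/2}\bigr)=\Phi\,(\cV_J^{\ve})^{1/2}$ for both signs $\ve$. Substituting this in \eqref{eq_H} gives \eqref{eq_conj}. \qed

\section{Special cases}\label{sec_special}

\subsection{Kernel function identities}
The corollaries in \cite[Section~4]{Ata19} are specializations of the masses in Theorem~\ref{thm_main}. Taking all masses equal to $1$ gives an explicit eigenfunction of the Koornwinder--van Diejen operator, and masses in $\{1,-1/\lambda\}$ give one for its deformation. Masses in $\{1,-1\}$ and in $\{1,1/\lambda\}$ give the kernel identities of Cauchy and dual Cauchy type of \cite{Mim01,Rui09,KNS09}. All four masses together give the kernel identity for two deformed operators.

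\subsection{The elliptic case without particles}\label{sec_zero}
This subsection is not part of the proof of Theorem~\ref{thm_main}. It shows that the restriction $\cN\geq1$ in the converse cannot be dropped.

Take case (IV) with $\cN=0$ and $g_0=\dots=g_7$, and use $t=\beta B\in\R$ as the free parameter. Then $b_\mu=\imag t/8$, and \eqref{eq_source} is the numerical equation $\eta(t)=0$, where
\[
\eta(t)=\imag\bigl(\cV^0-\kappa\,s(\imag t)\bigr),\qquad
\cV^0=-\kappa\sum_{\nu,\sigma}\e^{-r\xi_\nu t}\,\frac{s(z_{\nu\sigma}-\imag t/8)^8}{D_{\nu\sigma}}.
\]
Since $s(\bar x)=\overline{s(x)}$, the function $s$ is imaginary on $\imag\R+\Z\omega_1$ and real on $\imag\R+(\Z+\half)\omega_1$. So $\kappa$ and the eighth powers are real, while $D_{\nu\sigma}$ has three imaginary and four real factors. It follows that $\eta$ is real.

By \eqref{eq_quasi}, $\abs{s(x)}\,\e^{-r(\operatorname{Im}x)^2/a}$ is doubly periodic and hence bounded. This gives $\abs{\cV^0}\leq\exp\bigl(rt^2/8a+O(t)\bigr)$ as $t\to\infty$. On the other hand, at $t_n=(n+\half)a$ we have
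\[
s(\imag t_n)=(-1)^n\,\e^{r(t_n^2-t_0^2)/a}\,s(\imag t_0),\qquad s(\imag t_0)\neq0.
\]
For large $n$ this term dominates, so $\eta(t_n)$ alternates in sign and $\eta$ has a zero between $t_n$ and $t_{n+1}$. Thus \eqref{eq_source} holds for infinitely many real couplings with $B\neq0$.

\section{Final remarks}\label{sec_final}

The key identity \cite[Lemma~3.1]{Ata19} was not used above. Its direct part is itself an instance of Lemma~\ref{lem_res}: in the notation of that paper, take the $p_j$ to be $\pm X_J+a_J$, $c_\nu+\half\omega_\nu$ and $d_\nu+\half\omega_\nu$, with differences $q_j-p_j$ equal to $\gamma m_J$, $n_\nu$ and $n_{\nu+\rho+1}$, and apply \eqref{eq_dup}.

The proof also shows where each hypothesis enters. The residue computation needs only the relation $h_J-k_J=\pm4\gamma$, and the full restriction $m_J\in\Lambda$ is used in Lemma~\ref{lem_pair}. The reality of the $g_\mu$ matters only for the converse. The converse does not depend on the convention \eqref{eq_branch}: by \eqref{eq_balance}, other branches can only change the signs of the terms $s(k_J)\cV_J^\ve$ in \eqref{eq_scalar}, and the unboundedness argument is unaffected by this.

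\end{document}
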